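\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\cO{\mathcal O}
\DeclareMathOperator{\Res}{Res}

\title{Approximation to a real number by totally real\\ and totally $\ell$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

\subsection{Heights and the Wirsing--Schmidt conjecture}

The height $H(F)$ of a polynomial is the largest absolute value of its coefficients. The height $H(\alpha)$ of an algebraic number is the height of its minimal polynomial over $\Z$. Let $\xi$ be a real number which is not algebraic of degree at most $n$. The Wirsing--Schmidt conjecture (see \cite[Chapter VIII]{S}, \cite[Chapter 3]{B}) asserts that for some $c=c(\xi,n)$ the inequality
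\begin{equation}\label{WS}
|\xi-\alpha|\le c\,H(\alpha)^{-n-1}
\end{equation}
has infinitely many solutions in algebraic numbers $\alpha$ of degree at most $n$. Wirsing's original question \cite{W} is weaker, as it allows the exponent $-n-1+\varepsilon$.

Inequality (\ref{WS}) is Dirichlet's theorem for $n=1$, and Davenport and Schmidt \cite{DS1} proved it for $n=2$. For $n\ge3$ both forms are open. Po\"els \cite{P} obtained the exponent $-1-\frac{n}{2-\log2}+\varepsilon$.

\subsection{Totally real and totally $\ell$-adic approximations}

An algebraic number is \emph{totally real} if its minimal polynomial splits over $\R$. For a prime $\ell$, it is \emph{totally $\ell$-adic} if this polynomial splits over $\Q_\ell$. Dixit and Kumar \cite{DK} began the study of Wirsing's problem in the fields formed by these numbers. For $n\ge2$, a finite set of primes $S$ and $\varepsilon>0$, they showed that
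$$
|\xi-\alpha|\le H(\alpha)^{-1-B_n+\varepsilon},\qquad B_n=\frac n2+\frac{1-\log2}{2}\sqrt n+\frac13,
$$
has infinitely many solutions of degree at most $n$ which are totally real and totally $\ell$-adic for every $\ell\in S$. For almost all $\xi$ their transference theorem allows $n$ in place of $B_n$. Moreover, for $n\le2$ inequality (\ref{WS}) always has infinitely many totally real solutions, since real quadratic numbers are totally real.

This raises the question whether the Wirsing--Schmidt conjecture can hold in these fields. The answer is negative.

\begin{thm}\label{T1}
Let $n\ge9$ be a composite integer which is not twice a prime, and let $S$ be a finite set of primes. There exists a real transcendental number $\xi$ such that
$$
|\xi-\alpha|\ge\frac{(\log H(\alpha))^{n}}{H(\alpha)^{n+1}}
$$
for all but finitely many algebraic numbers $\alpha$ of degree at most $n$ which are totally real, or are totally $\ell$-adic for at least one $\ell\in S$.
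\end{thm}

So (\ref{WS}) fails in each of these fields for a set of degrees of density one. The gain is only a power of the logarithm. We do not decide whether the weaker form with $\varepsilon$ fails in these fields, and we do not treat the remaining degrees. Our numbers are not counterexamples to the unrestricted conjecture.

\subsection{General result about small values of polynomials}

The degrees in Theorem \ref{T1} are exactly the integers of the form
\begin{equation}\label{n}
n=km,\qquad 3\le m\le k.
\end{equation}
Put
$$
\kappa_0=\frac{k(n-m+1)}{m-1}-1.
$$
Since $n-m+1=(k-1)m+1$ and $k\ge m$, we have $\kappa_0\ge n+\frac{k}{m-1}-1>n$. If $3$ divides $n$, we may take $m=3$, and then $\kappa_0=\frac{n(n-2)}6-1$.

\begin{thm}\label{T2}
Let $n$ satisfy {\rm(\ref{n})}. Let $\Omega\subset\mathbb C$ be a non-empty open set and $S$ a finite set of primes. For each $\ell\in S$ let $g_\ell\in\mathbb F_\ell[T]$ be a monic irreducible quadratic polynomial. Then there exists a real transcendental number $\xi$ with the following property. For every $\kappa\in(0,\kappa_0)$, all but finitely many non-zero $F\in\Z[T]$ with
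$$
\deg F\le n,\qquad |F(\xi)|\le H(F)^{-n}(\log H(F))^\kappa
$$
have a zero in $\Omega$ and are divisible by $g_\ell$ modulo $\ell$ for every $\ell\in S$.
\end{thm}

To deduce Theorem \ref{T1}, take the upper half-plane for $\Omega$, take $\kappa\in(n,\kappa_0)$, and let $F$ be the minimal polynomial of $\alpha$. If $\alpha$ is totally real, then $F$ has no zero in $\Omega$. If $\alpha$ is totally $\ell$-adic, then by Gauss's lemma $F$ reduces modulo $\ell$ to a non-zero product of factors of degree at most one, which $g_\ell$ cannot divide. It remains to note that $|F(\xi)|\ll H(F)|\xi-\alpha|$ when $|\xi-\alpha|\le1$.

\medskip\noindent
{\bf Remark 1.} The same deduction gives Theorem \ref{T1} with any power of the logarithm smaller than $\kappa_0$. It also applies to the algebraic numbers whose conjugates avoid a given disc, however small.

\medskip\noindent
{\bf Remark 2.} The closest earlier result known to us is Roy's theorem \cite{R2} that the expected exponent fails for approximation by cubic algebraic integers. Roy's extremal numbers \cite{R1} and the Sturmian continued fractions of Bugeaud and Laurent \cite{BL} are limits of roots of quadratic polynomials whose consecutive resultants are bounded. We build a chain with this property in degree $m$. The use of units to produce good approximations in a number field is classical; see Peck \cite{Pe}.

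\subsection{Idea of the construction}

Let $P$ and $Q$ be integer polynomials of degree $m$ with bounded non-zero resultant, and let $\alpha$ be a real root of $P$. There is an explicit order $\cO\subset\Q(\alpha)$ attached to $P$. For every integer polynomial $F$ of degree at most $km$, the number
$$
\theta=F(\alpha)/Q(\alpha)^k
$$
belongs to $\cO$ up to a bounded denominator.

If $\theta$ is rational, then $F$ is a combination of $Q^k$ and a multiple of $P$. We arrange that $P$ and $Q$ have almost the same complex roots, and a common quadratic factor modulo each $\ell\in S$. A combination with a small value at $\alpha$ inherits these features.

If $\theta$ is irrational, then $F(\alpha)$ is not small, provided that the basis of $\cO$ satisfies a mild Diophantine condition.

To continue the chain we multiply $Q(\alpha)$ by a unit of $\cO$. The product is $R(\alpha)$ for an integer polynomial $R$, and all the polynomials $R+aP$ have the same resultant with $P$, up to sign, as $Q$ has. The integer $a$ is free, and we use it to secure the Diophantine condition at the next step. Units may be exponentially large in terms of $H(P)$, which is why the gain is logarithmic.

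\subsection{Structure of the paper}

Section 2 deals with a single pair $(Q,P)$. We define admissible pairs in Section 2.1, describe the order in Section 2.2 and find the unit in Section 2.3.

Section 3 contains the construction. The sequence of polynomials is defined in Section 3.1, where we also state Theorem \ref{T3}, an explicit form of Theorem \ref{T2}. Sections 3.2 and 3.3 show that the sequence exists. In Section 3.4 we estimate the values of $F$ at the roots of these polynomials, and in Section 3.5 we pass to the limit.

\section{Pairs of polynomials with fixed resultant}

We fix $n,k,m,\Omega,S$ and $g_\ell$ as in Theorem \ref{T2} and put $d=m-1$. We write $\|t\|$ for the distance from $t\in\R$ to the nearest integer and $|x|$ for the maximum norm of a vector.

\subsection{The initial pair and admissible pairs}

Take a real monic polynomial of degree $m$ with distinct roots, one of them real and another in $\Omega\setminus\R$. Multiply it by a large number, and move its coefficients by a bounded amount into prescribed residue classes. These classes may include an Eisenstein condition at a prime outside $S$. After division by the content we obtain a primitive irreducible $P_1\in\Z[T]$ of degree $m$ with positive leading coefficient, whose roots $\zeta_1,\dots,\zeta_m$ satisfy $\zeta_1\in\R$ and $\zeta_2\in\Omega$. We choose the residue classes, and a monic $P_0\in\Z[T]$ of degree $m$ different from $P_1$, so that
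\begin{equation}\label{mod}
P_0\equiv g_\ell\cdot(T-1)^{m-2},\qquad P_1\equiv c_\ell\,g_\ell\cdot T^{m-2}\pmod\ell,\qquad c_\ell\in\mathbb F_\ell^\times,\quad\ell\in S.
\end{equation}
Put $N=|\Res(P_0,P_1)|$. This is a positive integer divisible by every $\ell\in S$. Fix $r>0$ such that $|\zeta_i-\zeta_j|\ge5r$ for $i\ne j$ and the disc $|z-\zeta_2|\le2r$ lies in $\Omega$.

Implied constants depend only on $n,P_0,P_1$ and $r$. We use one more parameter $\Lambda$, which is sufficiently large in terms of these data. The implied constants do not depend on $\Lambda$.

Let $P,Q\in\Z[T]$ have degree $m$. Suppose that $P$ has leading coefficient $A>0$ and roots $\alpha_1,\dots,\alpha_m$, and that $Q$ is coprime to $P$. Put
$$
L=\Lambda+\log A,\qquad
\Delta(Q,P)=\max_{2\le i,j\le m}\log\left|\frac{Q(\alpha_i)}{Q(\alpha_j)}\right|.
$$
We call the pair $(Q,P)$ \emph{admissible} if the following conditions hold.

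\smallskip\noindent
({\bf a}) $P$ is irreducible over $\Q$, and $|\alpha_j-\zeta_j|\le r$ for all $j$.

\smallskip\noindent
({\bf b}) $|\Res(P,Q)|=A^m\prod_j|Q(\alpha_j)|=N$, and $(Q,P)$ is congruent modulo $N$ to $(P_0,P_1)$ or to $(P_1,P_0)$.

\smallskip\noindent
({\bf c}) $\Delta(Q,P)\le\Delta(P_0,P_1)+1$ and $\bigl|\log|Q(\alpha_2)|\bigr|\le L$.

\smallskip
The pair $(P_0,P_1)$ is admissible. In any admissible pair the root $\alpha=\alpha_1$ is real and $H(P)\asymp A$. Also $P$ is primitive: a prime dividing $P$ would divide $N$, and hence would divide $P_0$ or $P_1$.

\subsection{The order $\cO$}

For $G=p_0T^m+p_1T^{m-1}+\dots+p_m$ put
$$
\omega_i(G,z)=p_0z^i+p_1z^{i-1}+\dots+p_{i-1}z,\qquad1\le i\le d.
$$
These expressions are linear in $G$. For an irreducible $P$ with root $\alpha=\alpha_1$ we write $\omega_i=\omega_i(P,\alpha)$ and $\omega=(\omega_1,\dots,\omega_d)$. Birch and Merriman \cite{BM} showed that
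$$
\cO=\Z+\Z\omega_1+\dots+\Z\omega_d
$$
is an order of $\Q(\alpha)$ with the same discriminant as $P$. We write its elements as
$$
\theta=x_0+x\cdot\omega,\qquad x_0\in\Z,\quad x\in\Z^d,
$$
and denote by $\theta^{(j)}$ the image of $\theta$ under $\alpha\mapsto\alpha_j$.

\begin{lemma}\label{L1}
Let $P\in\Z[T]$ be irreducible of degree $m$, with leading coefficient $A>0$ and with $|\alpha_j-\zeta_j|\le2r$ for all $j$. Then
\begin{equation}\label{size}
A|x|\ll\max_{1\le j\le m}|\theta^{(j)}|\qquad\text{for all }\theta=x_0+x\cdot\omega\in\cO,
\end{equation}
\begin{equation}\label{liou}
\|x\cdot\omega\|\gg(A|x|)^{-d}\qquad\text{for all }x\in\Z^d\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $x_0+\sum_ix_i\,\omega_i(P,T)$ has degree less than $m$ and takes the value $\theta^{(j)}$ at $\alpha_j$. The points $\alpha_j$ are bounded and $r$-separated, so by interpolation its height is $\ll\max_j|\theta^{(j)}|$. Its coefficients of $T,\dots,T^d$ are obtained from $x$ by a triangular matrix with diagonal entries $A$ and with all entries $\ll A$. This gives (\ref{size}).

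For (\ref{liou}) choose $x_0$ with $|\theta|=\|x\cdot\omega\|$. Then $\theta$ is a non-zero algebraic integer whose other conjugates are $\ll A|x|$, and its norm is at least one in absolute value.
\end{proof}

Put $\mathcal M_t=\Z+\Z\alpha+\dots+\Z\alpha^t$.

\begin{lemma}\label{L2}
Let $(Q,P)$ be admissible. Then $\cO\mathcal M_t\subset\mathcal M_t$ for $t\ge d$, and
$$
N^k\mathcal M_n\subset Q(\alpha)^k\cO.
$$
\end{lemma}

\begin{proof}
Let $0\le j\le t$. If $i+j\le t$, then clearly $\omega_i\alpha^j\in\mathcal M_t$. Otherwise $i+j\ge m$, and the equation $P(\alpha)=0$ gives
$$
\omega_i\alpha^j=-(p_i\alpha^j+p_{i+1}\alpha^{j-1}+\dots+p_m\alpha^{i+j-m})\in\mathcal M_t,
$$
where the $p_i$ are the coefficients of $P$. This proves the first assertion. In particular $Q(\alpha)^k\cO\subset\mathcal M_n$.

We compute the index of this inclusion. From the triangular form of the basis, $[\mathcal M_d:\cO]=A^d$. Since $P$ is primitive, for $t\ge d$ and $c\in\Z$ we have $c\,\alpha^{t+1}\in\mathcal M_t$ if and only if $A$ divides $c$. Hence $[\mathcal M_{t+1}:\mathcal M_t]=A$, and $[\mathcal M_n:\cO]=A^n$. By ({\bf b}), the norm of $Q(\alpha)^k$ has absolute value $N^kA^{-n}$. Therefore $[\mathcal M_n:Q(\alpha)^k\cO]=N^k$.
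\end{proof}

\subsection{The unit $u$}

We use Landau's bound (see \cite{Si}): the regulator of a number field of degree $m$ and discriminant $D_K$ is $\ll_m|D_K|^{1/2}(\log|D_K|)^{m-1}$.

\begin{lemma}\label{L3}
Let $(Q,P)$ be admissible. There is a unit $u\in\cO$ with $u\equiv1\pmod{N\cO}$ such that
$$
2L^2\le\log|u^{(2)}|\le A^dL^{6m-1},\qquad
\log\left|\frac{u^{(i)}}{u^{(j)}}\right|\le\frac1L\quad(2\le i,j\le m).
$$
\end{lemma}

\begin{proof}
Let $\cO_K$ be the ring of integers of $K=\Q(\alpha)$ and $f=[\cO_K:\cO]$. Then $f^2|D_K|=|\operatorname{disc}P|\ll A^{2d}$. The group $\cO_K^\times/\cO^\times$ embeds in $(\cO_K/f\cO_K)^\times/(\cO/f\cO_K)^\times$. The ring $\cO/f\cO_K$ has $f^{m-1}$ elements and at most $m$ maximal ideals above each prime. So
$$
[\cO_K^\times:\cO^\times]\le f\prod_{p\mid f}\left(1-\frac1p\right)^{-m}\ll fL^m.
$$
The units congruent to $1$ modulo $N\cO$ form a subgroup $U$ of index at most $N^m$ in $\cO^\times$.

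The map $v\mapsto(\log|v^{(j)}|)_j$ sends $U$ onto a lattice in the space of vectors $y\in\R^m$ with zero sum and with equal coordinates at complex conjugate embeddings. By Landau's bound this lattice has covolume $\ll A^dL^{2m-1}$. The dimension $s$ of the space satisfies $1\le s\le m-1$. As $\alpha_1$ is real, we may use $y_2$ and $s-1$ of the differences $y_j-y_2$, $j\ge3$, as coordinates. Hence the convex body
$$
|y_2|\le A^dL^{6m-2},\qquad|y_j-y_2|\le L^{-4}\quad(3\le j\le m)
$$
has volume $\gg A^dL^{2m}$. By Minkowski's theorem it contains a non-zero lattice vector $y$, the image of some $v\in U$.

Only finitely many algebraic integers of degree at most $m$ have all their conjugates in a given disc, so $|y|\gg1$. Since $L\ge\Lambda$ is large, this forces $|y_2|\gg1$. Replacing $v$ by $v^{-1}$ if necessary, we assume that $y_2>0$. Then $t=\lceil2L^2/y_2\rceil\ll L^2$, and $u=v^t$ has the required properties.
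\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{Inductive definition of the polynomials}

Let $(Q,P)$ be admissible and let $u$ be the unit from Lemma \ref{L3}. By Lemma \ref{L2}, the number $Q(\alpha)(u-1)/N$ lies in $\mathcal M_m$. So there is $R\in\Z[T]$ with
\begin{equation}\label{R}
\deg R\le m,\qquad R(\alpha)=uQ(\alpha),\qquad R\equiv Q\pmod N.
\end{equation}
Subtracting a multiple of $NP$, we place the coefficient of $T^m$ in $R$ in the interval $[0,NA)$. Put
$$
Y=|R(\alpha_2)|,\qquad M=\frac{LY}{A}.
$$
Conditions ({\bf b}), ({\bf c}) and Lemma \ref{L3} give
\begin{equation}\label{Y}
L^2\le\log Y\le A^dL^{6m},\qquad|R(\alpha_j)|\asymp Y\quad(j\ge2),\qquad|R(\alpha_1)|\asymp A^{-m}Y^{-d}.
\end{equation}
Since $A\le e^L\le Y$, interpolation at the points $\alpha_j$ shows that $H(R)\ll Y$.

The candidates for the next polynomial are
\begin{equation}\label{cand}
P_+=R+aP,\qquad a\in N\Z,\quad M\le a\le2M.
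\end{equation}
Each of them has degree $m$, and its leading coefficient $A_+$ satisfies
\begin{equation}\label{Aplus}
LY\le A_+\le3LY.
\end{equation}
Since $u$ is a unit, (\ref{R}) shows that the pair $(P,P_+)$ satisfies ({\bf b}).

The next two lemmas are proved in Sections 3.2 and 3.3.

\begin{lemma}\label{L4}
The roots $\alpha_j^+$ of each candidate can be numbered so that $\alpha_1^+$ is real and
\begin{equation}\label{move}
|\alpha_1^+-\alpha_1|\ll\frac1{LY^m},\qquad|\alpha_j^+-\alpha_j|\ll\frac1L\quad(j\ge2),
\end{equation}
\begin{equation}\label{val}
|P(\alpha_j^+)|\asymp\frac AL\quad(j\ge2),\qquad\Delta(P,P_+)\le\Delta(Q,P)+O\left(\frac1L\right).
\end{equation}
\end{lemma}

\begin{lemma}\label{L5}
At least one candidate is irreducible and satisfies
\begin{equation}\label{dio}
\|x\cdot\omega^+\|\ge(AL^2)^{-d}\,|x|^{-n}\qquad\text{for all }x\in\Z^d\setminus\{0\},
\end{equation}
where $\omega_i^+=\omega_i(P_+,\alpha_1^+)$.
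\end{lemma}

We start from $(P_0,P_1)$. Given an admissible pair $(P_{\nu-1},P_\nu)$, we take for $P_{\nu+1}$ a candidate provided by Lemma \ref{L5}. The quantities attached to $(P_{\nu-1},P_\nu)$ are denoted by $A_\nu$, $L_\nu$, $Y_\nu$ and $\alpha_{\nu,j}$.

Let us check that the new pair is admissible. By (\ref{Y}) and (\ref{Aplus}) we have $L_{\nu+1}\ge L_\nu^2$, so the sum of the numbers $1/L_\nu$ over all the steps made is at most $2/\Lambda$. By Lemma \ref{L4}, the total displacement of each root and the total increase of $\Delta$ are $O(1/\Lambda)$. For large $\Lambda$ this gives ({\bf a}) and the first part of ({\bf c}). The second part follows from (\ref{val}), which gives
$$
\bigl|\log|P_\nu(\alpha_{\nu+1,2})|\bigr|\le2L_\nu\le L_{\nu+1}.
$$
Thus the construction continues indefinitely.

From (\ref{Y}) and (\ref{Aplus}) we get, as $\nu\to\infty$,
\begin{equation}\label{growth}
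A_\nu L_\nu=A_{\nu+1}^{o(1)},\qquad Y_\nu=A_{\nu+1}^{1+o(1)},\qquad\log A_{\nu+1}\le A_\nu^{d+o(1)}.
\end{equation}
By (\ref{move}), the real numbers $\xi_\nu=\alpha_{\nu,1}$ converge to a limit $\xi$, and
\begin{equation}\label{lim}
|\xi-\xi_\nu|\ll Y_\nu^{-m}=A_{\nu+1}^{-m+o(1)}.
\end{equation}
The $\xi_\nu$ are distinct algebraic numbers of degree $m$ and height $\asymp A_\nu$. The right-hand side of (\ref{lim}) decreases faster than any power of $A_\nu$. So $\xi$ is transcendental by Liouville's inequality.

\begin{thm}\label{T3}
Let $\xi$ be the number just constructed, and let $0<\kappa<\kappa_0$. Let $F\in\Z[T]$ have degree at most $n$ and satisfy at least one of the conditions

\smallskip
{\rm(i)} $F$ has no zero in $\Omega$;

{\rm(ii)} for some $\ell\in S$, the reduction of $F$ modulo $\ell$ is not divisible by $g_\ell$.

\smallskip\noindent
If $H=H(F)$ is large enough, then $|F(\xi)|>H^{-n}(\log H)^\kappa$.
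\end{thm}

This statement implies Theorem \ref{T2}.

\subsection{Roots of the candidates}

\begin{proof}[Proof of Lemma \ref{L4}]
On a circle $|z-\alpha_j|=\rho$ with $\rho\le r$ we have
$$
|aP(z)|\gg LY\rho,\qquad|R(z)|\le|R(\alpha_j)|+O(Y\rho).
$$
Take $\rho=C|R(\alpha_j)|/(LY)$ with a large constant $C$. For large $\Lambda$ we have $\rho\le r$ and $|aP|>|R|$ on the circle. By Rouch\'e's theorem, $P_+$ has exactly one root $\alpha_j^+$ inside it. Together with (\ref{Y}) this gives (\ref{move}). The root $\alpha_1^+$ is real because its disc is symmetric about the real axis.

Let $j\ge2$. From $H(R)\ll Y\asymp|R(\alpha_j)|$ and (\ref{move}) we get
$$
P(\alpha_j^+)=-\frac{R(\alpha_j^+)}a=-\frac{u^{(j)}Q(\alpha_j)}a\left(1+O\left(\frac1L\right)\right).
$$
The absolute value of this number is $\asymp Y/M=A/L$. The bound for $\Delta(P,P_+)$ now follows from Lemma \ref{L3}.
\end{proof}

\subsection{Choice of the integer $a$}

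\begin{proof}[Proof of Lemma \ref{L5}]
There are $\gg M$ candidates. We show that $O(M/L)$ of them fail, which is enough for large $\Lambda$.

\smallskip\noindent
{\bf 1. Reducible candidates.} A reducible $P_+$ has a factor $G\in\Z[T]$ with $1\le\deg G<m$ and $G(\alpha_1^+)\ne0$. The resultant of $G$ and $P$ divides $N$. By (\ref{val}), $|P|\gg1/L$ at every root of $G$. So the leading coefficient of $G$ is $O(L)$, and hence $H(G)\ll L$. There are $O(L^m)$ such polynomials $G$. Each of them divides at most one candidate, because it does not divide $P$. As $M\ge e^{L^2-L}$, the number of reducible candidates is $O(M/L)$.

\smallskip\noindent
{\bf 2. Irreducible candidates which violate (\ref{dio}).} Suppose that (\ref{dio}) fails for a vector $x$. Lemma \ref{L1} applies to $P_+$, and (\ref{liou}) with (\ref{Aplus}) gives $|x|^{n-d}\ll(Y/(AL))^d$. So $|x|\le X$, where
$$
X\asymp\left(\frac Y{AL}\right)^{d/(n-d)},\qquad X\ge1.
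$$
By (\ref{n}) we have $n\ge m^2$, that is, $n-d\ge d^2+d+1$. Hence
\begin{equation}\label{X}
X^{d+1+1/d}\ll\frac Y{AL}=\frac M{L^2}.
\end{equation}

By (\ref{move}) and the linearity of $\omega_i(G,z)$ in $G$,
$$
\omega_i^+=\omega_i(P_+,\alpha)+O\left(A_+|\alpha_1^+-\alpha_1|\right)=a\,\omega_i+\omega_i(R,\alpha)+O(Y^{-d}).
$$
The middle term does not depend on $a$. So if two different values $a,a'$ violate (\ref{dio}) with the same $x$, then
$$
\|(a-a')\,x\cdot\omega\|\ll(AL^2)^{-d}|x|^{-n}+|x|\,Y^{-d}.
$$
Here we can gain a further factor. The radius used in the proof of Lemma \ref{L4} gives $|\alpha_1^+-\alpha_1|\ll A^{-m}Y^{-m}/L$, so the error $O(Y^{-d})$ above is in fact $O((AY)^{-d})$. We insert this and bound the left-hand side from below by (\ref{liou}), applied to $P$ and the vector $(a-a')x$. The result is
$$
\bigl(A\,|a-a'|\,|x|\bigr)^{-d}\ll(AL^2)^{-d}|x|^{-n}+|x|\,(AY)^{-d},
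$$
that is,
$$
\frac1{|a-a'|}\ll\frac{|x|^{1-n/d}}{L^2}+\frac{|x|^{1+1/d}}Y.
$$
Thus the values of $a$ excluded by one vector $x$ are well spaced. The total number of excluded values is
$$
\ll\sum_{0<|x|\le X}\left(1+\frac{M|x|^{1-n/d}}{L^2}+\frac{M|x|^{1+1/d}}Y\right).
$$
The series $\sum|x|^{1-n/d}$ over $\Z^d\setminus\{0\}$ converges because $n>d(d+1)$. By (\ref{X}), the whole sum is
$$
\ll X^d+\frac M{L^2}+\frac{MX^{d+1+1/d}}Y\ll\frac ML.
$$
\end{proof}

\subsection{Values of $F$ at the points $\xi_\nu$}

Let $F$ be as in Theorem \ref{T3}, with height $H$, and let $\nu\ge2$. In this subsection
$$
(Q,P)=(P_{\nu-1},P_\nu),\qquad A=A_\nu,\qquad\alpha=\xi_\nu,\qquad q=\frac{A_{\nu-1}}{L_{\nu-1}},\qquad B=A_{\nu-1}L_{\nu-1}^2.
$$
By (\ref{val}) and ({\bf b}), we have $|Q(\alpha_j)|\asymp q$ for $j\ge2$ and $|Q(\alpha)|\asymp A^{-m}q^{-d}$. By Lemma \ref{L2},
\begin{equation}\label{theta}
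N^kF(\alpha)=Q(\alpha)^k\theta,\qquad\theta=x_0+x\cdot\omega\in\cO.
\end{equation}
Put $\Theta=\max_{j\ge2}|\theta^{(j)}|$. Equality (\ref{theta}) and its conjugates give
\begin{equation}\label{F}
|F(\alpha)|\asymp A^{-n}q^{-kd}|\theta|,\qquad\Theta\ll Hq^{-k}.
\end{equation}

Conditions (i) and (ii) enter only through the next lemma.

\begin{lemma}\label{L6}
If $x=0$, then $|\theta|\gg Hq^{-k}$. In particular $\theta\ne0$ in all cases.
\end{lemma}

\begin{proof}
Let $x=0$, and write $x_0/N^k=b/c$ with coprime integers $b,c$. By (\ref{theta}) and Gauss's lemma,
$$
cF=bQ^k+GP\qquad\text{with }G\in\Z[T].
$$
Let $\ell\in S$. By ({\bf b}) and (\ref{mod}), one of the points $0,1\in\mathbb F_\ell$ is a root of $P$ and is not a root of $Q$. If $\ell$ divided $c$, evaluation at this point would show that $\ell$ divides $b$. So $\ell\nmid c$. Since $g_\ell$ divides both $P$ and $Q$ modulo $\ell$, it divides $F$ modulo $\ell$.

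Hence (ii) fails, and $F$ satisfies (i). Every zero $z$ of $F$ then has $|z-\alpha_2|\ge r$, and so $|z-\alpha_2|\gg\max(1,|z|)$. Thus $|F(\alpha_2)|$ is at least a constant times the Mahler measure of $F$, which is $\gg H$. Finally $|\theta|=|\theta^{(2)}|\asymp|F(\alpha_2)|\,q^{-k}$.
\end{proof}

Put $\sigma=1-\frac1{2n}$.

\begin{lemma}\label{L7}
We have
\begin{equation}\label{weak}
|F(\xi_\nu)|\gg A_\nu^{-n}H^{-d}.
\end{equation}
Moreover, let $\kappa'<\kappa_0$. If $\nu$ is large enough and $H\ge A_\nu^\sigma$, then
\begin{equation}\label{strong}
|F(\xi_\nu)|\ge H^{-n}(\log A_\nu)^{\kappa'}.
\end{equation}
\end{lemma}

\begin{proof}
The number $\theta$ is a non-zero algebraic integer, so $|\theta|\ge\Theta^{-d}$. With (\ref{F}) this gives (\ref{weak}). For (\ref{strong}) there are two cases. The terms $o(1)$ below do not depend on $F$.

\smallskip\noindent
{\bf 1.} Let $|\theta|\ge\Theta$. If $x\ne0$, then $|\theta|\gg A$ by (\ref{size}). If $x=0$, then $|\theta|\gg A^\sigma q^{-k}$ by Lemma \ref{L6}. By (\ref{growth}) we have $q=A^{o(1)}$. So in both cases (\ref{F}) yields
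$$
H^n|F(\alpha)|\ge A^{n\sigma-n+\sigma-o(1)}=A^{\frac12-\frac1{2n}-o(1)}\ge A^{1/3},
$$
which is stronger than (\ref{strong}).

\smallskip\noindent
{\bf 2.} Let $|\theta|<\Theta$. Then $\theta$ is irrational, so $x\ne0$. From (\ref{size}) and (\ref{F}) we get $A|x|\ll Hq^{-k}$. The polynomial $P_\nu$ was chosen to satisfy (\ref{dio}), and therefore
$$
|\theta|\ge\|x\cdot\omega\|\ge B^{-d}|x|^{-n}\gg B^{-d}\left(\frac{Aq^k}H\right)^n.
$$
When we substitute this in (\ref{F}), the powers of $A$ cancel:
$$
H^n|F(\alpha)|\gg B^{-d}q^{k(n-d)}=A_{\nu-1}^{k(n-d)-d+o(1)}=A_{\nu-1}^{d\kappa_0+o(1)}.
$$
Since $\log A_\nu\le A_{\nu-1}^{d+o(1)}$ by (\ref{growth}), this proves (\ref{strong}).
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Fix $\kappa'\in(\kappa,\kappa_0)$. For large $H$ define $\nu$ by
$$
A_\nu^\sigma\le H<A_{\nu+1}^\sigma.
$$
Then $\nu\to\infty$ as $H\to\infty$. By (\ref{lim}), (\ref{weak}) and (\ref{growth}),
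$$
\frac{|F(\xi)-F(\xi_\nu)|}{|F(\xi_\nu)|}\ll A_\nu^nH^{m}\,|\xi-\xi_\nu|\le A_{\nu+1}^{-m(1-\sigma)+o(1)}.
$$
The right-hand side tends to zero, so $|F(\xi)|\ge\frac12|F(\xi_\nu)|$ for large $H$. We split the range of $H$ in two.

\smallskip\noindent
{\bf 1.} If $H\le A_\nu^n$, then (\ref{strong}) gives
$$
H^n|F(\xi)|\ge\frac12(\log A_\nu)^{\kappa'}\ge\frac12\left(\frac{\log H}n\right)^{\kappa'}.
$$

\smallskip\noindent
{\bf 2.} If $H>A_\nu^n$, then (\ref{weak}) gives
$$
H^n|F(\xi)|\gg H^{n-m}.
$$

\smallskip
In both cases $H^n|F(\xi)|>(\log H)^\kappa$ once $H$ is large enough. This proves Theorem \ref{T3}, and with it Theorems \ref{T2} and \ref{T1}. $\Box$

\begin{thebibliography}{99}

\bibitem{BM} B. J. Birch, J. R. Merriman, \emph{Finiteness theorems for binary forms with given discriminant}, Proc. London Math. Soc. (3) 24 (1972), 385--394.

\bibitem{B} Y. Bugeaud, \emph{Approximation by Algebraic Numbers}, Cambridge Tracts in Mathematics 160, Cambridge University Press, 2004.

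\bibitem{BL} Y. Bugeaud, M. Laurent, \emph{Exponents of Diophantine approximation and Sturmian continued fractions}, Ann. Inst. Fourier 55 (2005), 773--804.

\bibitem{DS1} H. Davenport, W. M. Schmidt, \emph{Approximation to real numbers by quadratic irrationals}, Acta Arith. 13 (1967), 169--176.

\bibitem{DK} A. B. Dixit, H. Kumar, \emph{Wirsing type approximation over totally real and totally $p$-adic extensions}, arXiv:2611.30585.

\bibitem{Pe} L. G. Peck, \emph{Simultaneous rational approximations to algebraic numbers}, Bull. Amer. Math. Soc. 67 (1961), 197--201.

\bibitem{P} A. Po\"els, \emph{On approximation to a real number by algebraic numbers of bounded degree}, arXiv:2405.08341.

\bibitem{R1} D. Roy, \emph{Approximation to real numbers by cubic algebraic integers I}, Proc. London Math. Soc. (3) 88 (2004), 42--62.

\bibitem{R2} D. Roy, \emph{Approximation to real numbers by cubic algebraic integers II}, Ann. of Math. (2) 158 (2003), 1081--1087.

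\bibitem{S} W. M. Schmidt, \emph{Diophantine Approximation}, Lecture Notes in Mathematics 785, Springer, 1980.

\bibitem{Si} C. L. Siegel, \emph{Absch\"atzung von Einheiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1969), 71--86.

\bibitem{W} E. Wirsing, \emph{Approximation mit algebraischen Zahlen beschr\"ankten Grades}, J. reine angew. Math. 206 (1961), 67--77.

\end{thebibliography}

\end{document}
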